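\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\title{Exotic Equivariant Unknots and Equivariant Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we show that the equivariant version of the smooth unknotting conjecture is false for closed orientable surfaces in $S^4$. For every $g\geq 20$ we construct infinitely many genus $g$ surfaces which are invariant under a linear involution, smoothly unknotted, and topologically equivariantly isotopic to a standard symmetric surface, but no two of which are related by an equivariant diffeomorphism. They stay distinct after any number of equivariant stabilizations of one kind, while a single pair of 1-handles makes them all equivariantly isotopic. We also answer a question of Gabbard by realizing every positive integer as the equivariant stabilization distance between two isotopic surfaces.
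\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ be the linear involution of $S^4$ whose fixed set is a 2-sphere $F$. It extends the strong inversion of $S^3$, and invariant surfaces are central to recent work on strongly invertible knots \cite{BI,BDMS,DMS}. By a \textit{symmetric surface} we mean a smooth, closed, connected, orientable, $\tau$-invariant surface which meets $F$ and whose orientation is reversed by $\tau$. A connected invariant orientable surface with a strongly invertible knot as a cross-section is of this kind.

Gabbard \cite{Gab} asked what it should mean for such a surface to be unknotted. He showed that an unknotted symmetric 2-sphere need not bound an invariant 3-ball. He also mentioned a second notion of triviality, namely equivariant isotopy to a standard embedding. His obstructions come from classical invariants of a cross-section, so they do not separate the smooth category from the topological one.

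Without symmetry, the main question of this kind is the smooth unknotting conjecture, which predicts that a topologically unknotted closed orientable surface in $S^4$ is smoothly unknotted. Its non-orientable analog is false \cite{FKV,Fin2,Miy}, while the orientable case is recorded as open in \cite{CG}. We show that the orientable case fails equivariantly, and that it fails among surfaces which are smoothly unknotted once the symmetry is forgotten.

To state the result we specify the standard models. The Clifford torus $\{|z|=|w|,\ u=0\}$ in $S^4\subset\C^2\times\R$ is invariant under
$$\tau_{\I}(z,w,u)=(w,z,u)\qquad\text{and}\qquad\tau_{\II}(z,w,u)=(z,\overline{w},-u).$$
Both involutions are conjugate to $\tau$ in $O(5)$. Conjugating gives symmetric tori, which we say have \textit{type} I and \textit{type} II. A symmetric surface is \textit{standard} if it is an equivariant connected sum of such tori, formed at points of their fixed circles.

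\begin{theorem}\label{thm:main}
For every $g\geq 20$ there are symmetric surfaces $\Sigma_0,\Sigma_1,\Sigma_2,\dots$ of genus $g$ in $(S^4,\tau)$ with the following properties.
\begin{enumerate}
\item Every $\Sigma_n$ is smoothly unknotted.
\item The surface $\Sigma_0$ is standard, and every $\Sigma_n$ is carried to $\Sigma_0$ by an isotopy of $S^4$ through homeomorphisms commuting with $\tau$.
\item No diffeomorphism commuting with $\tau$ carries $\Sigma_m$ to $\Sigma_n$ for $m\neq n$, or carries $\Sigma_n$ to a standard surface for $n\geq 1$.
\end{enumerate}
\end{theorem}

Thus the ambient manifold, the involution and the surface are each smoothly standard. Only the position of the surface relative to the involution is exotic. The theorem does not cover spheres or other surfaces of small genus, and it does not address Gabbard's handlebody condition; see Remark \ref{rem:handlebody}.

\subsection{Exotic group actions}

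Exotic actions of finite groups are known on many simply connected 4-manifolds \cite{FSS,JT,Miy}. Branched covers of our surfaces give exotic actions which contain a standard involution.

\begin{corollary}\label{cor:actions}
For every $g\geq20$, the manifold $\#^g(S^2\times S^2)$ has infinitely many smooth $\Z_2\times\Z_2$ actions which are topologically conjugate and pairwise not smoothly conjugate. Each contains the covering involution over an unknotted surface in $S^4$, and each induces the linear involution on this $S^4$.
\end{corollary}

\subsection{Equivariant stabilization}

For the surfaces of Theorem \ref{thm:main}, the circles $\Sigma_n\cap F$ cut $F$ into some disks and one other region $F_-$. Whether stabilization removes the exotic behavior depends on how the handles meet $F$.

\begin{theorem}\label{thm:stab}
The surfaces $\Sigma_n$ can be chosen to have two further properties.
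\begin{enumerate}
\item Attach to each $\Sigma_n$ any finite number of invariant 1-handles, each meeting $F$ in a cocore disk inside $F_-$. No two of the resulting surfaces are equivariantly diffeomorphic.
\item Two 1-handles exchanged by $\tau$ can be attached to each $\Sigma_n$ so that all of the resulting surfaces are smoothly equivariantly isotopic.
\end{enumerate}
\end{theorem}

The same bookkeeping gives an elementary answer to the question that closes \cite{Gab}, which concerns the equivariant 1-handle stabilization distance $\tilde d_1^\tau$ between surfaces in $B^4$.

\begin{theorem}\label{thm:distance}
For every $n\geq1$, the strongly invertible unknot bounds invariant surfaces $S_+,S_-\subset B^4$ which are smoothly isotopic rel boundary and satisfy $\tilde d_1^\tau(S_+,S_-)=n$.
\end{theorem}

\subsection{Method and earlier work}

The quotient of a symmetric surface can be closed up using half of $F$. This construction underlies the genus bounds of \cite{Gab}, and in real algebraic geometry it goes back to Arnold \cite{Arn}. The resulting closed surface can be non-orientable even though the symmetric surface is orientable, and this is what lets us apply gauge theory.

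Several of our tools are borrowed. The use of real elliptic surfaces is due to Finashin, Kreck and Viro \cite{FKV}. Tying a knot along an annular membrane is Finashin's annulus rim surgery \cite{Fin1,Fin2}. Building an $s$-cobordism from a slice knot follows Kim \cite{Kim} and Kim and Ruberman \cite{KR}. Undoing annulus rim surgery with one handle is an idea of Baykur and Sunukjian \cite{BS}. The new ingredient is Proposition \ref{prop:membrane}. It places a gauge-theoretically essential membrane in the quotient of a standard orientable surface, disjoint from $F$ and with control of the fundamental group.

\subsection{Organization}
Section \ref{sec:background} collects the results we quote. Section \ref{sec:foams} describes quotients of symmetric surfaces and introduces our smooth invariant. The membrane is built in Section \ref{sec:membrane}. Theorem \ref{thm:main} and Corollary \ref{cor:actions} are proved in Section \ref{sec:exotic}, and Theorems \ref{thm:stab} and \ref{thm:distance} in Section \ref{sec:stab}.

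\section{Background}\label{sec:background}

\subsection{Conventions and 1-handles}

Everything is smooth unless we say otherwise. We write $X_K$ for the exterior of a knot $K\subset S^3$, and $U$ for the unknot. A closed orientable surface in $S^4$ is \textit{unknotted} if it bounds a handlebody. A 1-handle on an oriented surface is always attached so that the orientation extends.

\begin{theorem}[Boyle \cite{Boy}]\label{thm:boyle}
If $\Sigma\subset S^4$ is closed, connected and oriented, and $\pi_1(S^4\setminus\Sigma)\cong\Z$, then attaching any 1-handle to $\Sigma$ gives a surface isotopic to the connected sum of $\Sigma$ with an unknotted torus.
\end{theorem}

\subsection{The Klein bottle group}

Throughout, $\pi$ denotes the group
$$\pi=\langle f_+,f_-\mid f_+^2=f_-^2\rangle=\langle m,f_-\mid f_-mf_-^{-1}=m^{-1}\rangle,\qquad m=f_+f_-^{-1}.$$
Every element has the form $m^af_-^b$, and the only conjugates of $m$ are $m^{\pm1}$. The group is poly-$\Z$, so it is good in the sense of Freedman and Quinn, and its Whitehead group vanishes \cite{FH}. The topological $s$-cobordism theorem \cite[Theorem 7.1A]{FQ} therefore takes the following form.

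\begin{theorem}[Freedman and Quinn]\label{thm:FQ}
Compact 4-manifolds with fundamental group $\pi$ which are $h$-cobordant rel boundary are homeomorphic rel boundary.
\end{theorem}

\subsection{Knot surgery}

Let $Y$ be a closed, simply connected 4-manifold with $b^+=1$. Each characteristic class has two Seiberg--Witten invariants, one for each chamber. By the wall-crossing formula they differ by at most one. Let $\sw(Y)$ be the largest absolute value of these invariants, over all classes and both chambers. For a fixed metric and a small perturbation only finitely many classes have solutions, so $\sw(Y)$ is finite. It is an invariant of the oriented smooth manifold, and $\sw(Y)\leq1$ if $Y$ has a metric of positive scalar curvature.

Let $T$ be a regular fiber of the elliptic surface $E(1)=\CP\#9\CPb$. For a knot $J$, let $E(1)_J$ be obtained by replacing $T\times D^2$ with $S^1\times X_J$, by any gluing that takes a longitude of $J$ to a meridian of $T$.

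\begin{theorem}[Fintushel and Stern \cite{FS2}; see also \cite{FS3}]\label{thm:FS}
The manifold $E(1)_J$ is simply connected with $b^+=1$ and $b^-=9$. Up to sign, its small-perturbation Seiberg--Witten invariant on the class $k[T]$, for $k$ odd, is the coefficient of $t^k$ in $(\Delta_J(t^2)-1)/(t-t^{-1})$. Here $\Delta_J$ is the symmetrized Alexander polynomial.
\end{theorem}

If $\Delta_J\neq1$ has leading coefficient $a$, then the blow-up formula \cite{FS1} gives
\begin{equation}\label{eq:sw}
\sw\big(E(1)_J\#\CPb\big)\geq|a|.
\end{equation}

\section{Symmetric surfaces and their constituents}\label{sec:foams}

The quotient $S^4/\tau$ is a 4-sphere. Its smooth structure is defined by the map $(x,z)\mapsto(x,z^2)$ on a neighborhood $F\times D^2$ of $F$. We also write $F$ for the branch set, which is an unknotted sphere.

\begin{definition}
A \textit{foam} is a union $Z=B\cup F_+\cup F_-$ of three compact surfaces in a 4-sphere, with disjoint interiors and a common boundary. Near each boundary circle they are required to look like the product of $S^1$ with three distinct rays in $\R^3$. Points of these circles are \textit{singular}. The \textit{constituents} of $Z$ are the closed surfaces $N_\pm=B\cup F_\pm$, with corners rounded. We write $Y_\pm$ for the double cover branched along $N_\pm$.
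\end{definition}

We do not distinguish foams which differ only in the angles between the rays, since this does not affect the rounded surfaces.

Let $\Sigma$ be a symmetric surface. It meets $F$ in circles, and we color the regions between these circles alternately to get $F=F_+\cup F_-$. Put $B=\Sigma/\tau$. Near a fixed circle, choose coordinates $(s,t)$ on $\Sigma$ in which $\tau$ is $t\mapsto-t$. Then $x$ is even in $t$ and $z$ is odd, so $x$ and $z^2$ are smooth functions of $(s,t^2)$. It follows that $B$ is a smooth surface with boundary which is nowhere tangent to $F$. We call $B\cup F_+\cup F_-$ the foam of $\Sigma$. Since $\tau$ reverses the orientation of $\Sigma$, the map $\Sigma\setminus F\to\operatorname{int}B$ is the orientation double cover.

\begin{lemma}\label{lem:invariant}
An equivariant diffeomorphism $\phi\colon(S^4,\Sigma)\to(S^4,\Sigma')$ with $\phi(F_+)=F'_+$ induces a diffeomorphism $Y_+\cong Y_+'$.
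\end{lemma}

\begin{proof}
By uniqueness of equivariant tubular neighborhoods, $\phi$ is equivariantly isotopic to a map $\phi_1$ which is an orthogonal bundle map near $F$. This map descends to a diffeomorphism of $S^4/\tau$. The coordinate description above applies to families, so the equivariant isotopy from $\phi_1(\Sigma)$ to $\Sigma'$ descends to an isotopy of foams. Hence $(S^4,N_+)\cong(S^4,N'_+)$.
\end{proof}

\subsection{Standard foams}

A foam is \textit{standard} if it is the foam of a standard surface. Equivariant connected sum of surfaces corresponds to connected sum of foams at singular points, and constituents add under this operation.

A type I foam has one singular circle. The sheet $B$ is a M\"obius band in the equator $S^3/\tau_\I$, and $F_\pm$ are standard disks in the two hemispheres. The reflection $u\mapsto-u$ exchanges the two constituents.

In a type II foam, $B$ is an unknotted annulus inside a 3-ball bounded by $F$. One of the sheets $F_\pm$ is a parallel annulus and the other is a pair of disks. The constituents are an unknotted torus and an unknotted sphere.

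We will need an algebraic model for type I. By Kuiper and Massey \cite{Kui,Mas}, $\CP/\conj$ is a 4-sphere. Let $Q$ be a nonsingular real conic with real points. Its oval divides $\R P^2$ into a M\"obius band $B$ and a disk $F_+$, which we call the \textit{inside} of $Q$. Put $F_-=Q/\conj$.

\begin{lemma}\label{lem:conic}
The foam $B\cup F_+\cup F_-\subset\CP/\conj$ is a type \textup{I} foam.
\end{lemma}

\begin{proof}
All such conics are projectively equivalent over $\R$, so we may choose one. Write $S^2=\{(z,s)\in\C\times\R:|z|^2+s^2=1\}$, and let $c(z,s,w,t)=(z,-s,w,-t)$ on $S^2\times S^2$. Radial projection of $(z,w,2st)$ identifies $(S^2\times S^2)/c$ with $S^4$. The branch set is the Clifford torus, and the exchange of the two factors descends to $\tau_\I$.

Now divide in the other order. The quotient by the exchange is $\operatorname{Sym}^2\mathbb{CP}^1=\CP$, and $c$ descends to $\conj$. The diagonal maps to the discriminant conic $Q$. The fixed torus of $c$ maps to the pairs of real points, which form $B$. The pairs of conjugate points form $F_+$.

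So the two foams are the same subset of the same orbit space. The two smooth structures agree away from the singular circle. Near that circle each is the product of $S^1$ with the cone on a sphere with three marked points, so they differ only by a change of angles.
\end{proof}

In particular, the constituents of a type I foam have branched covers $\CP$ and $\CPb$. For any standard surface, $Y_\pm$ are therefore connected sums of copies of $\CP$, $\CPb$ and $S^2\times S^2$. Such manifolds have metrics of positive scalar curvature.

A small ball about a singular point of a foam has a \textit{local group}, the fundamental group of the complement of the foam in that ball. It is free on meridians $f_\pm$ of $F_\pm$. We choose these to have the same linking number with $F$, and so that $m=f_+f_-^{-1}$ is a meridian of $B$. The pair $(f_+,f_-)$ is well defined up to simultaneous conjugation and inversion. Hence the normal closure of $f_+^2f_-^{-2}$ is canonical.

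\begin{lemma}\label{lem:group}
Let $Z$ be a standard foam with at least one type \textup{I} summand. Each local group surjects onto $\pi_1(S^4\setminus Z)$, and the kernel is the normal closure of $f_+^2f_-^{-2}$. In particular $\pi_1(S^4\setminus Z)\cong\pi$.
\end{lemma}

\begin{proof}
Suppose first that $Z$ has type I. The complements of $F_\pm$ in the two hemispheres have groups $\langle f_\pm\rangle$. Since $\tau_\I$ exchanges the two solid tori bounded by the Clifford torus, the complement of $B$ in the equator is an open solid torus. Upstairs its core links the axis once, so downstairs it links $\partial B$ twice. Van Kampen's theorem gives $\langle f_+,f_-\mid f_+^2=f_-^2\rangle$.

A type II foam lies in an equatorial $S^3$ and divides it into three regions, each adjacent to both singular circles. Its complement in $S^4$ therefore has free fundamental group of rank two, with the same basis $f_\pm$ at either circle.

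In general, start with a type I summand and add the other summands one at a time. Each step amalgamates over a local group, and by the two computations above it changes neither the group nor the statement.
\end{proof}

\subsection{Summing along an arc}

The next lemma lets us choose certain tubes freely without leaving the class of standard foams.

\begin{lemma}\label{lem:arc}
Let $Z$ be a standard foam with a type \textup{I} summand and with $F_-$ connected. Let $Z'$ be a type \textup{I} foam. Form the connected sum of $(S^4,Z)$ and $(S^4,Z')$ at interior points of $B$ and $B'$. Then tube $F_-$ to $F'_-$ along any arc in the complement which crosses the summing sphere once. The result is a standard foam $Z\#Z_{\II}\#Z'$, where $Z_{\II}$ has type \textup{II}.
\end{lemma}

\begin{proof}
Let $P$ be a 4-ball containing two parallel disks $D_B$ and $D_F$, viewed as a regular neighborhood of an arc joining their centers. Call an embedding $P\to S^4$ \textit{admissible} for $Z$ if the preimage of $Z$ is $D_B\cup D_F$, with $D_B$ mapping into $\operatorname{int}B$ and $D_F$ into $\operatorname{int}F_-$.

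We claim that two admissible embeddings which induce the same orientations on $S^4$ and on $F$ are isotopic through admissible embeddings. The sheet $B$ is connected and non-orientable, and $F_-$ is connected. So we can slide the embeddings until they agree near $D_B$ and $D_F$. By Lemma \ref{lem:group}, their cores then differ by an element $m^af_-^b$. We remove it by spinning the two ends of one core around $B$ and $F_-$. Homotopic arcs in a 4-manifold are isotopic, so we may assume the cores agree. The normal framings now differ by an element of $\pi_1SO(3)$, which we remove by rotating $D_B$ through a full turn in $B$. This proves the claim. It applies equally to $Z'$.

The foam in the statement is obtained by deleting the images of admissible embeddings $\phi$ for $Z$ and $\phi'$ for $Z'$, and gluing by $\phi'\phi^{-1}$. Let $Z_0^{\mathrm{loc}}\subset B^4$ be the local model at a singular point. Fix an admissible embedding $\phi_0$ for this model, around a short straight arc. The model has symmetries realizing all four choices of orientation for $B^4$ and $F$. By the claim, we may therefore assume $\phi=\psi\phi_0$ and $\phi'=\psi'\phi_0$, where $\psi$ and $\psi'$ are charts about singular points of $Z$ and $Z'$.

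The result is then $Z\#Z''\#Z'$, where $Z''$ is described as follows. Take the foam consisting of a round sphere and the flat disk spanning its equator, delete a neighborhood of a short arc from the disk to one hemisphere, and double what is left. This gives an unknotted annulus in a 3-ball, together with the boundary sphere of that ball. So $Z''$ has type II.
\end{proof}

\section{A membrane for a standard surface}\label{sec:membrane}

\begin{proposition}\label{prop:membrane}
For every $g\geq20$ there is a standard surface $\Sigma_0$ of genus $g$, with foam $Z_0=B\cup F_+\cup F_-$, and a submanifold $R\cong S^1\times D^2\times I$ of $(S^4/\tau)\setminus F$ meeting $B$ in $S^1\times\{\text{two points}\}\times I$, such that:
\begin{enumerate}
\item[(a)] $F_+$ is a union of $g-10$ disks and $F_-$ is connected;
\item[(b)] $Y_+\cong E(1)\#\CPb$, and the preimage of $R$ is a tubular neighborhood of a regular fiber of $E(1)$;
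\item[(c)] the curve $\eta=\{pt\}\times\partial D^2\times\{pt\}$ is null-homotopic in the complement of $Z_0\cup\operatorname{int}R$;
\item[(d)] $\Sigma_0$ has a type \textup{I} summand contained in a ball disjoint from the preimage of $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: a real cubic and ten conics.}
Let $C\subset\CP$ be a nonsingular real cubic whose real locus has two components, an oval and a one-sided circle. Let $Q_0$ be a real conic transverse to $C$ whose closed inside is disjoint from $C$. Then $Q_0\cap C$ consists of three conjugate pairs of non-real points. Choose consecutive points $p_1,\dots,p_9$ on the one-sided circle.

For $1\leq i\leq9$, take a copy of $\CPb$ containing a real line $\ell_i$, a real point $q_i\in\ell_i$, and a real conic $Q_i$ whose closed inside is disjoint from $\ell_i$. Then $Q_i\cap\ell_i$ is one conjugate pair. Form the equivariant connected sum
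$$(Y,\widehat C)=(\CP,C)\#(\CPb,\ell_1)\#\cdots\#(\CPb,\ell_9)$$
using small balls about $p_i$ and $q_i$ which miss the conics and their insides. This is the blow-up of $\CP$ at the $p_i$, with the proper transform of $C$. The nine points can be moved along $C$ to the base points of a pencil. So, forgetting the involution, $(Y,\widehat C)$ is diffeomorphic to $E(1)$ with a regular fiber.

The quotient $Y/\conj$ is a 4-sphere. It contains the real locus $N$ and the annulus $M=\widehat C/\conj$. It also contains ten disjoint spheres $F^i=F^i_+\cup F^i_-$, where $F^i_+\subset N$ is the inside of $Q_i$ and $F^i_-=Q_i/\conj$. The boundary of $M$ lies in $N$ and misses every $F^i_+$. The interior of $M$ meets $F^0_-$ transversely in three points, and each other $F^i_-$ in one point.

\smallskip
\textit{Step 2: a disk dual to $M$.}
Work in the first copy of $\CPb$. Choose a point $o$ on the oval of $Q_1$ whose tangent line misses the ball about $q_1$. Let $O$ be a small ball about $o$ in the quotient, disjoint from $M$. Let $\ell'$ be a non-real line through $o$ which is very close to the tangent line. The only real point of $\ell'$ is $o$, and both points of $\ell'\cap Q_1$ lie over $O$. Also, $\ell'$ meets $\ell_1$ transversely in one non-real point.

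The part of $\ell'$ not lying over $\operatorname{int}O$ therefore projects to a disk $D$ with $\partial D\subset\partial O$. This disk misses $N$ and all the $F^i$, and it meets $M$ transversely in one point. It shows that $\partial D$ is null-homotopic in the complement of the foam of $Q_1$. By Lemmas \ref{lem:conic} and \ref{lem:group},
\begin{equation}\label{eq:boundary}
[\partial D]\text{ lies in the normal closure of }f_+^2f_-^{-2}\text{ in the local group of }O.
\end{equation}

\smallskip
\textit{Step 3: joining the spheres.}
We choose nine disjoint arcs $\gamma_1,\dots,\gamma_9$ which miss $D\cup O$. The arc $\gamma_i$ ends on $F^i_-$, crosses the $i$th summing sphere once, and avoids the summands of larger index.
\begin{itemize}
\item For $i=1,2,3$, it lies in $M$ and joins one of the three points of $F^0\cap M$ to the point $F^i\cap M$.
\item For $i=5,7,9$, it lies in $M$ and joins $F^{i-1}\cap M$ to $F^i\cap M$.
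\item For $i=4,6,8$, it starts on $F^0_-$ and is disjoint from $M$.
\end{itemize}
The summands meet $M$ in consecutive half-disks along one boundary circle, so the six arcs in $M$ exist. The other three exist by general position.

Tube the spheres together along these arcs. Over an arc in $M$, use the normal circle bundle of $M$ as the tube. This removes all twelve intersection points with $M$. The arcs join the ten spheres in the pattern of a tree, so we get a single sphere $F$ disjoint from $M$. Let $F_+=\bigcup F^i_+$, and let $B$ and $F_-$ be the closures of $N\setminus F_+$ and $F\setminus F_+$.

The foam $B\cup F_+\cup F_-$ is built from the foam of $Q_0$ by nine successive applications of Lemma \ref{lem:arc}. It is therefore standard, of genus $1+9\cdot2=19$. Its constituent $N_+$ is $N$.

\smallskip
\textit{Step 4: the remaining summands.}
Inside $O$, take the connected sum with the foam of a conic in $\CPb$, matching $F_+$ with the inside of the conic. Then, away from $M\cup D\cup O$, add $g-20$ type II summands, matching $F_+$ with their pairs of disks. Call the resulting standard foam $Z_0$, and let $\Sigma_0$ be the corresponding surface of genus $g$. Property (a) holds. The first new summand blows up $Y$ at a point off $\widehat C$, and the others do not change $N_+$. Hence $Y_+=Y\#\CPb$.

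By \eqref{eq:boundary} and Lemma \ref{lem:group}, the loop $\partial D$ is null-homotopic in the complement of $Z_0$ within the summand that replaced $O$. Together with the punctured disk $D\setminus M$, this shows that a meridian of $M$ is null-homotopic in the complement of $Z_0\cup M$. Since $M$ is connected, inclusion induces an isomorphism
\begin{equation}\label{eq:iso}
\pi_1\big(S^4\setminus(Z_0\cup M)\big)\cong\pi_1(S^4\setminus Z_0)\cong\pi.
\end{equation}

\smallskip
\textit{Step 5: the neighborhood $R$.}
Both real circles of $\widehat C$ are two-sided in $N$, because one is the oval and the other is a connected sum of ten one-sided circles. So the normal bundle of $\widehat C$ has a nowhere zero invariant section over these circles. Extend this section over one of the two annuli of $\widehat C$, and then by conjugation over the other. The two annuli contribute equally to $\widehat C\cdot\widehat C=0$, so the extension can be chosen with no zeros.

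Thus $\widehat C$ has a thin neighborhood $S^1\times S^1\times D^2$ on which $\conj(x,y,z)=(x,\bar y,\bar z)$. Let $R$ be its quotient. It is disjoint from $F$ and from $O$, so (b) and (d) hold. Using $\operatorname{Re}z$ as the last coordinate identifies $R$ with $S^1\times D^2\times I$. Under this identification $B\cap R$ is $S^1\times\{\text{two points}\}\times I$, where the two points correspond to $y=\pm1$.

The core circle of $R$ is isotopic to a two-sided curve in $B$, so $R$ lifts to two disjoint copies in $S^4$. The curve $\eta$ is a product of two meridians of $B$. Hence it represents $1$ or $m^{\pm2}$ in $\pi$, according to whether its lifts have linking number $0$ or $\pm2$ with $\Sigma_0$. Replacing the coordinate $z$ by $yz$ reverses the $I$ direction along $y=-1$ and preserves it along $y=1$. This exchanges the two cases, so we may choose coordinates in which $\eta=1$ in $\pi$. Finally, $R$ is a regular neighborhood of $M$ which meets $B$ in a regular neighborhood of $\partial M$. So (c) follows from \eqref{eq:iso}.
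\end{proof}

\section{Exotic symmetric surfaces}\label{sec:exotic}

Fix $\Sigma_0$ and $R$ as in Proposition \ref{prop:membrane}. The two vertical strands in $D^2\times I$ are the sides of a flat band $\beta_U$. Given a knot $K$, tie $K$ in this band with the zero framing to get a band $\beta_K$. Replace $B\cap R$ by the product of $S^1$ with the two sides of $\beta_K$. This gives a foam $Z_K$ with the same sheets $F_\pm$. Let $\Sigma_K\subset S^4$ be the preimage of its third sheet. It is a symmetric surface of genus $g$.

We will also use the usual description of this operation as an infection. Push $\eta$ into the interior of $D^2\times I$, and identify a thin solid torus around it with $X_U$. Replace this solid torus by $X_K$, so that the meridian of $K$ is parallel to $\eta$ and the longitude of $K$ goes to the meridian of the solid torus. The result is again $D^2\times I$, rel boundary, and the band has become $\beta_K$. Thus $(S^4,Z_K)$ comes from $(S^4,Z_0)$ by replacing $S^1\times X_U$ with $S^1\times X_K$.

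\subsection{Topological equivariant isotopy}

\begin{lemma}\label{lem:top}
If $K$ is slice, then $\Sigma_K$ is carried to $\Sigma_0$ by an isotopy through homeomorphisms commuting with $\tau$.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of a thin regular neighborhood of $Z_0$, and let $E^\circ=E\setminus\operatorname{int}(S^1\times X_U)$. The exterior of $Z_K$ is $E_K=E^\circ\cup(S^1\times X_K)$. Let $V$ be the exterior of a concordance from $K$ to $U$, and put
$$W=(E^\circ\times[0,1])\cup(S^1\times V).$$
This is a cobordism rel boundary from $E_K$ to $E$.

The groups of $X_K$, $X_U$ and $V$ are each normally generated by a meridian. By Proposition \ref{prop:membrane}(c), that meridian is null-homotopic in $E^\circ$. Van Kampen's theorem then identifies each of $\pi_1(E_K)$, $\pi_1(E)$ and $\pi_1(W)$ with the quotient of $\pi_1(E^\circ)$ by the normal closure of the longitude. So both ends of $W$ include by isomorphisms on fundamental groups, and this group is $\pi$.

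Since $\pi_1(V)$ maps trivially to $\pi$, the $\Z[\pi]$ coefficient system on $S^1\times V$ is pulled back from $S^1$. By excision, $H_*(W,E_K;\Z[\pi])$ is the homology of
$$C_*(S^1;\Z[\pi])\otimes_\Z C_*(V,X_K;\Z).$$
The second factor is acyclic, so this homology vanishes. The same holds at the other end, so $W$ is an $h$-cobordism.

Theorem \ref{thm:FQ} gives a homeomorphism $E_K\to E$ rel boundary. Extend it over the regular neighborhoods. Because $R$ misses $F$, we get a homeomorphism of $S^4/\tau$ which takes $Z_K$ to $Z_0$ and is the identity near $F$. It lifts to an equivariant homeomorphism $h$ of $S^4$ which takes $\Sigma_K$ to $\Sigma_0$ and is the identity near $F$.

Write $S^4=\R^4\cup\{\infty\}$ with $\infty\in F$ and $\tau$ linear. Then $h$ is compactly supported in $\R^4$. The maps $x\mapsto s\,h(x/s)$ for $0<s\leq1$, together with the identity at $s=0$, form the required isotopy.
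\end{proof}

\subsection{Smooth unknotting}

Write $S^1\times\beta_K=A\times[0,1]$, where $A$ is an annulus and $[0,1]$ runs across the band. The knotted surface in $R$ is $A\times\{0,1\}$. For a disk $\delta\subset\operatorname{int}A$, we call $\delta\times[0,1]$ the \textit{rung handle}. The following lemma is in the spirit of \cite{BS}.

\begin{lemma}\label{lem:rung}
Up to isotopy of $R$ rel boundary, the surface obtained by attaching the rung handle does not depend on $K$.
\end{lemma}

\begin{proof}
Enlarge $\delta$ until $A\setminus\delta$ consists of thin collars of $\partial A$ and a thin strip joining them. The surface now consists of two annuli near $S^1\times D^2\times\partial I$, which do not depend on $K$, joined by a tube. The core of this tube is a knotted arc in $\{pt\}\times D^2\times I$. It is homotopic rel endpoints to the straight arc in the complement of the two annuli. Since $R$ is 4-dimensional, it is isotopic to the straight arc. There are two tubes along a given arc, and they are distinguished by orientations. For every $K$, ours is the one which extends the orientation of $\partial(A\times[0,1])$.
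\end{proof}

\begin{lemma}\label{lem:unknot}
For every $K$, the surface $\Sigma_K$ is smoothly unknotted.
\end{lemma}

\begin{proof}
Let $R_1,R_2\subset S^4$ be the lifts of $R$. Let $\Sigma(J_1,J_2)$ be the result of tying $J_i$ in the band in $R_i$. Then $\Sigma(K,K)=\Sigma_K$, while $\Sigma(U,U)=\Sigma_0$ is unknotted because it is a connected sum of unknotted tori.

The null-homotopy in Proposition \ref{prop:membrane}(c) lifts to $S^4$. This has two consequences. First, the lifts of $\eta$ have linking number zero with the surface, so rung handles respect orientations. Second, the van Kampen argument of Lemma \ref{lem:top} shows that the complement of every $\Sigma(J_1,J_2)$ has the same fundamental group as that of $\Sigma_0$, namely $\Z$.

By Proposition \ref{prop:membrane}(d), $\Sigma(J_1,J_2)$ is the connected sum of an unknotted torus with a surface $\Sigma'(J_1,J_2)$ which agrees with it in $R_1\cup R_2$. An unknotted summand does not change the group, so the complement of $\Sigma'(J_1,J_2)$ also has group $\Z$.

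By Theorem \ref{thm:boyle}, $\Sigma(J_1,J_2)$ is isotopic to $\Sigma'(J_1,J_2)$ with a rung handle attached in $R_1$. Lemma \ref{lem:rung} shows that this surface does not depend on $J_1$. The same argument in $R_2$ shows that $\Sigma(J_1,J_2)$ does not depend on $J_2$. Hence $\Sigma(K,K)$ is isotopic to $\Sigma(U,U)$.
\end{proof}

\subsection{Distinguishing the surfaces}

\begin{lemma}\label{lem:cover}
For the surface $\Sigma_K$ we have $Y_+\cong E(1)_J\#\CPb$, where $\Delta_J=\Delta_K^2$.
\end{lemma}

\begin{proof}
The double cover of $D^2\times I$ branched along the two vertical strands is a solid torus, and $\eta$ lifts to two parallel longitudes. Passing to $\beta_K$ replaces a neighborhood of each lift by a copy of $X_K$. The solid torus becomes the exterior of $J=K\#rK$, where $rK$ is the reverse of $K$. Its meridian becomes the longitude of $J$. Now multiply by $S^1$ and apply Proposition \ref{prop:membrane}(b).
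\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K_j$ be the connected sum of $j$ copies of the slice knot $6_1$, whose Alexander polynomial has leading coefficient $\pm2$. By Lemma \ref{lem:cover} and \eqref{eq:sw}, the manifold $Y_+$ of $\Sigma_{K_j}$ has $\sw(Y_+)\geq4^j$. So there is a sequence $1\leq j_1<j_2<\cdots$ along which these finite numbers strictly increase. Put $\Sigma_n=\Sigma_{K_{j_n}}$ for $n\geq1$. Parts (1) and (2) are Lemmas \ref{lem:unknot} and \ref{lem:top}.

An equivariant diffeomorphism from $\Sigma_m$ to $\Sigma_n$ must preserve $F_+$, since $F_+$ is disconnected and $F_-$ is connected. By Lemma \ref{lem:invariant} it gives a diffeomorphism between the manifolds $Y_+$. This diffeomorphism preserves orientations, as both signatures are $-9$. Comparing values of $\sw$ gives $m=n$ when $m,n\geq1$.

If $\Sigma_n$ is equivariantly diffeomorphic to a standard surface, such as $\Sigma_0$, then its manifold $Y_+$ has a metric of positive scalar curvature. Then $\sw(Y_+)\leq1$, which forces $n=0$. This proves (3).
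\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:actions}]
Since $\Sigma_n$ is unknotted, its branched double cover $X_n$ is $\#^g(S^2\times S^2)$. The involution $\tau$ has fixed points off $\Sigma_n$, so its two lifts are involutions. Together with the covering involution they generate $\Z_2\times\Z_2$. The homeomorphisms of Lemma \ref{lem:top} lift to topological conjugacies between these actions.

The three involutions fix $\Sigma_n$, the double of $F_+$, and the double of $F_-$. These are a surface of genus $g$, a union of spheres, and a surface of genus $g-11$. A smooth conjugacy must therefore match the involutions which fix the double of $F_-$. The quotient of $X_n$ by this involution is $Y_+$, and these manifolds are pairwise non-diffeomorphic.
\end{proof}

\begin{remark}\label{rem:handlebody}
None of the $\Sigma_n$, including $\Sigma_0$, bounds a smooth invariant handlebody $H$. Indeed, $\tau$ would act on $H$ as a reflection in $F_+$ or $F_-$. Then $H/\tau$ would be a 3-manifold bounded by a constituent, so that constituent would have normal Euler number zero. Our two constituents have normal Euler numbers $\pm18$. The same argument applies to the type I torus. So being standard is a different condition from being equivariantly unknotted in the sense of \cite{Gab}.
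\end{remark}

\begin{question}
Does Theorem \ref{thm:main} hold for tori, or for spheres? Does it hold with $\Sigma_0$ bounding an invariant handlebody?
\end{question}

\section{Equivariant stabilization}\label{sec:stab}

An \textit{equivariant stabilization} attaches either one invariant 1-handle or two disjoint 1-handles exchanged by $\tau$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Consider an invariant handle which meets $F$ in a cocore disk $\delta\subset\operatorname{int}F_-$. Its quotient is a solid cylinder joining a disk in $B$ to $\delta$. The stabilization replaces that disk by the side of the cylinder, and it moves $\delta$ from $F_-$ to $F_+$. Hence $N_+$ changes only by an isotopy across the cylinder. The sheet $F_+$ is still a disconnected union of disks, and $F_-$ is still connected. So the proof of Theorem \ref{thm:main}(3) applies without change, which gives (1).

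For (2), attach the two lifts of the rung handle. The isotopy of Lemma \ref{lem:rung} is supported in $R$, so it lifts to an equivariant isotopy of $S^4$.
\end{proof}

Now let $\tau$ act linearly on $B^4$ with fixed disk $F$, and let $S$ be a connected, orientable, invariant surface bounded by a strongly invertible knot. Following \cite{Gab}, $\tilde d_1^\tau(S,S')$ is the least $k$ such that $S$ and $S'$ become equivariantly isotopic rel boundary after equivariant stabilizations that add $k$ handles to each.

The set $S\cap F$ consists of one arc and some circles. We define $B$, $F_\pm$ and $N_\pm$ as before, with the signs fixed by labeling the two half-axes in $\partial F$. Put $\chi_\pm(S)=\chi(N_\pm)$. These numbers are invariant under equivariant isotopy rel boundary. We have $\chi(S)=2\chi(B)-1$ and $\chi(F_+)+\chi(F_-)=2$, and therefore
\begin{equation}\label{eq:chi}
\chi_\pm(S)=\chi(B)+\chi(F_\pm)-1,\qquad\chi_+(S)+\chi_-(S)=\chi(S)+1.
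\end{equation}

\begin{lemma}\label{lem:monotone}
Equivariant stabilization does not increase $\chi_+$ or $\chi_-$.
\end{lemma}

\begin{proof}
An exchanged pair of handles misses $F$ and lowers $\chi(B)$ by two. An invariant handle lowers $\chi(B)$ by one. The involution reverses the orientation of such a handle, and the $(-1)$-eigenspace of $\tau$ is only 2-dimensional. So the handle meets $F$ in a disk. This disk meets $S$ either in the empty set or in two boundary arcs, and the stabilization moves it from one of $F_\pm$ to the other. Thus each of $\chi(F_\pm)$ changes by one, and \eqref{eq:chi} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
Start with the flat invariant disk, which has $\chi_+=\chi_-=1$. Adding a type II summand at a point of its fixed arc amounts to attaching one invariant handle. This can be done so that the torus constituent is added to whichever of $N_\pm$ we choose.

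Let $S_+$ have $n$ such summands on the $N_+$ side, and let $S_-$ have $n$ on the $N_-$ side. Place the $2n$ summands in disjoint balls. Both surfaces are connected sums of the flat disk with $n$ unknotted tori, so they are isotopic rel boundary. Adding to each the $n$ handles of the other produces the same surface. Hence $\tilde d_1^\tau(S_+,S_-)\leq n$.

On the other hand, $\chi_+(S_+)=\chi_-(S_-)=1-2n$. By Lemma \ref{lem:monotone}, any common equivariant stabilization $S$ has $\chi_\pm(S)\leq1-2n$. Then \eqref{eq:chi} gives $\chi(S)\leq1-4n$, so $S$ has genus at least $2n$. At least $n$ handles were therefore added to each surface.
\end{proof}

\end{document}
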